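\documentclass[aps,prl,preprint]{revtex4}

\usepackage{amsmath,amssymb,bm}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\GC}{\mathcal F}
\newcommand{\TE}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\be}{\bm\varepsilon}
\newcommand{\bmu}{\bm\mu}
\newcommand{\bnu}{\bm\nu}
\newcommand{\bX}{\bm X}
\newcommand{\bY}{\bm Y}
\newcommand{\bZ}{\bm Z}
\newcommand{\bU}{\bm U}
\newcommand{\bQ}{\bm Q}
\newcommand{\bW}{\bm W}
\newcommand{\bS}{\bm S}
\newcommand{\bv}{\bm v}
\newcommand{\bw}{\bm w}
\newcommand{\bb}{\bm b}
\newcommand{\bx}{\bm x}
\newcommand{\mc}{\oplus}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newcommand{\stmt}[2]{\par\smallskip\noindent\textbf{#1.} {\itshape #2}\par\smallskip}

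\begin{document}

\title{Granger causality and transfer entropy are equivalent only for conditionally Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For Gaussian processes, \emph{Granger causality} equals twice the \emph{transfer entropy}. We find necessary and sufficient conditions for this identity to hold in all the stable vector autoregressions driven by a given noise. The noise is any stationary white noise of finite entropy rate, and may be nonlinearly dependent in time and across channels. At finite lags the identity holds throughout if and only if the noise is Gaussian. With infinite pasts, for noise which is ergodic or has at least three channels, it holds if and only if the channels, conditioned on the remote past, are independent Gaussian processes with a common spectral density. This class is strictly larger than the Gaussian one. No smoothness, mixing or higher moments are assumed. The main tool is a sharp inequality between the Fisher information and the conditional variance of the projections of a planar distribution.
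\end{abstract}

\maketitle

Directed interactions between time series are commonly quantified in one of two ways. Granger causality (G-causality) \cite{Granger,Geweke} records how much the past of one variable improves the linear prediction of another. Transfer entropy \cite{Schreiber} records how much that past lowers the conditional entropy. The first depends only on second moments, while the second depends on the whole distribution. Barnett, Barrett and Seth \cite{BBS} proved that for Gaussian processes the first is exactly twice the second, and raised the problem of describing how this equivalence fails for other processes.

The Gaussian result has a counterpart for directed information rates \cite{Amblard}, and extends to a relation between transfer entropy and log-likelihood ratios in parametric models \cite{BB}. The two measures have also been compared for particular non-Gaussian families \cite{HS,JMT}, and R\'enyi transfer entropy has been treated for Gaussian and, in part, heavy-tailed variables \cite{Jizba}. We are not aware of a converse. A single process cannot supply one, since both measures vanish for any two independent processes. But the theorem of \cite{BBS} says that Gaussian innovations give the equivalence \emph{whatever the autoregressive coefficients}, and one may ask which other innovations do so. Here we answer this question. At finite lags there are no others. With infinite pasts there are, and we describe them all, except in the bivariate non-ergodic case.

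\bigskip

As in \cite{BBS}, vectors are rows, $\mc$ is concatenation, $|A|$ is the determinant of a matrix $A$, and $\bm\Sigma(\bX|\bY)$ is the residual covariance of the linear regression of $\bX$ on $\bY$. We write $H$ for differential entropy; conditional entropies are averaged over the conditioning. For a process $\bX_t$, $t\in\mathbb Z$, the past $(\bX_t)_{t<0}$ is $\bX^-$ and the whole trajectory is $\bX_{\mathbb Z}$. The orthogonal projection of $\bx$ on a subspace $E$ is $\bx^E$, and $\avg f=\pi^{-1}\int_0^\pi f(\theta)\,d\theta$. All $\sigma$-fields are completed.

A \emph{noise} is a strictly stationary, centered process $\be_t$ in $\R^d$, $d\ge2$, with
\[
 \E\,\be_s^\intercal\be_t=\delta_{st}I,\qquad H(\be_0|\be^-)>-\infty .
\]
Let $\cP_t=\sigma(\be_s:s\le t)$, and let $\cR=\bigcap_t\cP_t$ be the \emph{remote past}. It contains the $\sigma$-field $\cI$ of shift-invariant events. We call $\cI$-measurable variables \emph{invariant}; for ergodic noise they are constants.

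A $d$-channel process $\bU_t=\sum_{k\ge0}\be_{t-k}\Psi_k$, with square-summable coefficients, is \emph{driven by} $\be$ if each $\be_t$ lies in the closed linear span of $\bU_s$, $s\le t$. Then $\sigma(\bU_s:s\le t)=\cP_t$. By the Wold decomposition, every centered stationary process with a spectral density and finite entropy rate is driven by a noise, namely its normalized linear innovations. An \emph{autoregression} will mean a stable model of finite order,
\begin{equation}
 \bU_t=\bU_{t-1}A_1+\dots+\bU_{t-k}A_k+\be_tB,\qquad B\text{ invertible}. \label{var}
\end{equation}

Split $\bU=\bX\mc\bY\mc\bZ$ into blocks of dimensions $n\ge1$, $m\ge1$ and $l\ge0$. We call $(n,m,l)$ the \emph{format}. The G-causality and the transfer entropy from $\bY$ to $\bX$ given $\bZ$ are
\begin{align}
 \GC&=\ln\frac{|\bm\Sigma(\bX_0|\bX^-\mc\bZ^-)|}{|\bm\Sigma(\bX_0|\bU^-)|},\\
 \TE&=H(\bX_0|\bX^-\mc\bZ^-)-H(\bX_0|\bU^-).
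\end{align}
Keeping only the last $p$ values of each past gives the finite-lag measures $\GC^{(p)}$ and $\TE^{(p)}$. For Gaussian noise, $\GC^{(p)}=2\TE^{(p)}$ in every model \cite{BBS}. Our first result is the converse, and it needs only half of the equality.

\stmt{Theorem 1}{Fix a noise and a format. If $2\TE^{(p)}\le\GC^{(p)}$ for all $p\ge1$ in every autoregression driven by the noise, then the $\be_t$ are independent standard Gaussian vectors.}

With infinite pasts the Gaussian hypothesis can be weakened, and our second result says exactly how far.

\stmt{Theorem 2}{Fix a format and a noise which is ergodic or has $d\ge3$. The following are equivalent.
\begin{itemize}
\item[(a)] $\GC=2\TE$, in this format, for every autoregression driven by $\be$.
\item[(b)] Conditionally on $\cR$, the channels of $\be_t-\E(\be_t|\cR)$ are independent stationary Gaussian processes with one and the same spectral density $\phi$.
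\item[(c)] $\GC=2\TE$, in every format, for every process driven by $\be$.
\end{itemize}
If $d\ge3$ or $\cR$ is trivial, the inequality $2\TE\le\GC$ suffices in (a). The implication from (b) to (c) holds for every noise.}

The remote past is trivial for strongly mixing noise, and for noise that is a causal function of an i.i.d.\ sequence. Then (b) says that $\be$ is Gaussian. In general the conditional mean in (b) is unrestricted, and $\phi$ may be random if $\be$ is not ergodic. A simple example is Gaussian noise multiplied by a random scale that is constant in time. An ergodic non-Gaussian example is
\[
 \varepsilon_{ti}=2^{-1/2}\chi_{ti}+\cos(a_i+b_it+\kappa_it^2),
\]
with the $\chi_{ti}$ standard Gaussian, the phases $a_i,b_i$ uniform, all these independent, and $\pi,\kappa_1,\dots,\kappa_d$ rationally independent. The phases can be read from any remote past by removing the quadratic phase and taking the periodogram. By the zero--one law they generate $\cR$, so (b) holds.

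\bigskip

We begin with three facts about entropy, of a kind going back to Pinsker \cite{Pinsker}. All variables here have finite variance, so their entropies are bounded above.

First, $H(\bm A|\cG)$ is a second moment plus a constant, minus a relative entropy with respect to an independent standard Gaussian. The standard limit theorems for relative entropy therefore give two continuity properties. If $\cG_j\uparrow\cG$ then $H(\bm A|\cG_j)\downarrow H(\bm A|\cG)$. Also $H(\bm A|\bm B)$ is upper semicontinuous when $\bm A$ and each member of a countable family $\bm B$ converge in $L^2$. In particular $\TE^{(p)}\to\TE$, just as $\GC^{(p)}\to\GC$. Moreover a stationary process has entropy rate $\bar H(\bQ)=H(\bQ_0|\bQ^-)=\lim N^{-1}H(\bQ_1,\dots,\bQ_N)$.

Second, for jointly stationary processes,
\begin{equation}
 \bar H(\bQ\mc\bQ')=\bar H(\bQ')+H(\bQ_0|\bQ^-,\bQ'_{\mathbb Z}). \label{pinsker}
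\end{equation}
Indeed the chain rule writes $H(\bQ_1,\dots,\bQ_N|\bQ'_1,\dots,\bQ'_N)$ as a sum of $N$ terms, and the $t$th of them tends to the last term of \eqref{pinsker} as $\min(t,N-t)\to\infty$. It follows that the entropy rate is unchanged when one channel is delayed, or has a multiple of another added to it.

Third, if $\bQ$ consists of some of the channels of a process $\bU$ driven by $\be$, then
\begin{equation}
 H(\bQ_0|\bQ^-,\cP_{-N})\uparrow H(\bQ_0|\bQ^-)\qquad(N\to\infty). \label{remote}
\end{equation}
To see this, note that the left side increases with $N$ and is at most $\bar H(\bQ)$. Its first $N$ values add up to $H(\bQ_1,\dots,\bQ_N|\cP_0)$. Dropping $\cP_0$ from the conditional entropy of the remaining channels shows that this is at least
\[
 N\bar H(\bU)-H(\bU_1,\dots,\bU_N)+H(\bQ_1,\dots,\bQ_N)=N\bar H(\bQ)+o(N),
\]
which proves \eqref{remote}.

We can now show that (b) implies (c). Let $\bQ$ be $\bX\mc\bZ$ or $\bU$, with spectral density $f$, normalized so that $\be$ has density $I$. By \eqref{remote}, $\bQ_0$ is independent of $\cR$ given $\bQ^-$, so $H(\bX_0|\bQ^-)=H(\bX_0|\bQ^-,\cR)$. Given $\cR$, the process $\bQ-\E(\bQ|\cR)$ is Gaussian with spectral density $\phi f$; the passage to an infinite filter is justified by $\E\phi\le1$. Put $\ln\gamma=(2\pi)^{-1}\int_{-\pi}^{\pi}\ln\phi$. Szeg\H{o}'s formula, applied to $\be$ itself, shows that $\E\ln\gamma$ is finite. The outer factor of $\phi f$ is the product of the outer factors of $\phi$ and $f$, so its prediction error covariance is $\gamma$ times that of $f$. (The same observation underlies the filter invariance of G-causality \cite{BS}.) Hence
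\[
 2H(\bX_0|\bQ^-)=\ln|\bm\Sigma(\bX_0|\bQ^-)|+n\,\E\ln(2\pi e\gamma).
\]
Subtracting the two instances of this identity gives $\GC=2\TE$. That (c) implies (a) is immediate.

\bigskip

The converse rests on two inequalities. Let
\[
 J(\xi)=\sup_{f\in C_c^\infty}\E\,[2f'(\xi)-f(\xi)^2]\in(0,\infty]
\]
be the Fisher information of a real variable, in its variational form \cite{Huber}. If $\xi,\zeta$ are independent, with finite variances and $H(\xi)$ finite, then
\begin{equation}
 \liminf_{\eta\to0}\frac{2}{\eta^2}\,[H(\xi+\eta\zeta)-H(\xi)]\ge J(\xi)\var(\zeta). \label{weak}
\end{equation}
This is one half of the familiar weak-signal expansion \cite{Prelov}, and it needs no regularity. The bracket is the mutual information between $\xi+\eta\zeta$ and $\zeta$. Apply the Donsker--Varadhan lower bound with test function $\eta f(\xi+\eta\zeta)\,b(\zeta)$, where $f\in C_c^\infty$ and $b(\zeta)$ is bounded and centered. The result is
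\[
 \eta^2\,\E f'(\xi)\,\E[\zeta b(\zeta)]-\tfrac12\eta^2\,\E f(\xi)^2\,\E b(\zeta)^2+o(\eta^2).
\]
Letting $b(\zeta)\to\zeta-\E\zeta$ in $L^2$ and optimizing over $f$ gives \eqref{weak}.

The second inequality is the main tool. Let $\rho$ be a random probability law on $\R^2$ whose second moment and entropy have finite expectations. Let $(\xi_\theta,\zeta_\theta)$ be the coordinates of a sample from $\rho$ in the standard basis rotated through $\theta$. Define
\[
 \bar J(\theta)=\E J(\xi_\theta|\rho),\qquad \bar V(\theta)=\E\var(\zeta_\theta|\xi_\theta,\rho),
\]
where $J(\xi_\theta|\rho)$ is the Fisher information of the law of $\xi_\theta$ given $\rho$.

\stmt{Lemma}{We have $\big\langle\sqrt{\bar J\bar V}\,\big\rangle\ge1$. If equality holds, then $\rho$ is almost surely Gaussian, with a covariance matrix of nonrandom determinant.}

The bound is attained by every fixed nondegenerate Gaussian law. To prove it, we smooth $\rho$ with Gaussians of varying shape, as in the Wehrl entropy for squeezed coherent states \cite{Wehrl}, and show that the entropy is superharmonic in the shape after a normalization.

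For $z=re^{2i\theta}$ in the unit disc put $\lambda=(1-r)/(1+r)$. Let $\tau_z$ be the symmetric matrix with eigenvalue $\lambda$ in direction $\theta$ and $1/\lambda$ in the orthogonal direction. This is the usual identification of the disc with the positive matrices of determinant one. For $\gamma>0$ define
\[
 u^\rho_\gamma(z)=H\big(\rho*\cN(0,\gamma\tau_z)\big)+\tfrac12\ln(1-|z|^2)-\tfrac12\ln(8\pi e\gamma).
\]
Fix $\rho$ for the moment. Let $p$ be the density of $\rho*\cN(0,\tau)$ and $\Gamma=-\nabla^2\ln p$. Then $\Gamma\le\tau^{-1}$, and the derivatives of $H(p)$ with respect to $\tau$ in a symmetric direction $A$ are \cite{PP}
\[
 \partial_AH=\tfrac12\int p\,\tr(A\Gamma),\qquad \partial_A^2H=-\tfrac12\int p\,\tr(A\Gamma A\Gamma).
\]
Differentiation under the integral is legitimate, since $\ln p$ grows at most quadratically and each $\partial^\alpha p/p$ is a conditional expectation of a polynomial in the added Gaussian.

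Let $A_1=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $A_2=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Then
\[
 \tau_z=I-2(A_1\operatorname{Re}z+A_2\operatorname{Im}z)+2|z|^2I+O(|z|^3),\qquad
 \sum_{i=1}^2\tr(A_i\Gamma A_i\Gamma)=(\tr\Gamma)^2 .
\]
Hence, with $\tau=\gamma I$,
\begin{equation}
 \tfrac14\Delta u^\rho_\gamma(0)=\int p\,\big[\gamma\tr\Gamma-\tfrac12\gamma^2(\tr\Gamma)^2\big]-\tfrac12
 =-\tfrac12\int p\,(\gamma\tr\Gamma-1)^2 . \label{lap}
\end{equation}
Any other point is moved to $0$ by an area-preserving linear change of variables in $\R^2$. Such a change preserves entropy and acts on the disc by a M\"obius map. That map preserves the operator $\frac14(1-|z|^2)^2\Delta$, which sends $\frac12\ln(1-|z|^2)$ to the constant $-\frac12$. So $u^\rho_\gamma$ is superharmonic on the whole disc.

Suppose that \eqref{lap} vanishes. Then $\tr\Gamma\equiv1/\gamma$, so the entries of $\Gamma$ are harmonic. They are bounded, because $\Gamma\le I/\gamma$ now forces $\Gamma\ge0$. By Liouville's theorem $\Gamma$ is constant. Thus $p$, and hence $\rho$, is Gaussian. The covariance $\Lambda$ of $\rho$ satisfies $\tr(\Lambda+\gamma I)^{-1}=1/\gamma$, which means $|\Lambda|=\gamma^2$.

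Now let $\rho$ be random, and put $u_\gamma=\E u_\gamma^\rho$ and $u=\inf_\gamma u_\gamma$. The function $u_\gamma(z)$ is jointly continuous. The expected smoothed entropy is at least $\max\{\E H(\rho),\ln(2\pi e\gamma)\}$, so $u_\gamma\to\infty$ as $\gamma\to0$ or $\gamma\to\infty$, locally uniformly in $z$. The infimum is therefore attained, and $u$ is continuous and superharmonic. Its circle means $M(r)=\avg{u(re^{2i\theta})}$ are then nonincreasing, and concave in $\ln r$ \cite{Ransford}.

Next we examine the boundary. Let $h(\theta)=H(\xi_\theta|\rho)$. Both terms of $\E H(\rho)=h(\theta)+H(\zeta_\theta|\xi_\theta,\rho)$ are bounded above, so both are bounded. Hence $\bar V$ is bounded above and away from zero. With $\chi_1,\chi_2$ independent standard Gaussians, rescaling the second coordinate gives
\[
 u_\gamma(re^{2i\theta})=H\big(\xi_\theta+\sqrt{\gamma\lambda}\,\chi_1,\ \sqrt{\lambda/\gamma}\,\zeta_\theta+\chi_2\,\big|\,\rho\big)-\tfrac12\ln(2\pi e)-\ln(1+\lambda).
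\]
Put $\bar V_s(\theta)=\E\var(\zeta_\theta|\xi_\theta+\sqrt s\chi_1,\rho)$. We claim that
\begin{equation}
 0\le u_\gamma(re^{2i\theta})-h(\theta)+\ln(1+\lambda)\le\frac\lambda2\Big[\gamma\bar J(\theta)+\frac{\bar V_{\gamma\lambda}(\theta)}{\gamma}\Big]. \label{bdry}
\end{equation}
The lower bound holds because conditioning lowers entropy. For the upper bound, treat the first coordinate by $H(\xi+\sqrt s\chi_1)\le H(\xi)+sJ(\xi)/2$, a consequence of de Bruijn's identity \cite{Barron}. Treat the second, given the first, by the Gaussian maximum entropy bound.

The $\bar V_s$ are uniformly bounded. Also $\limsup_{s\to0}\bar V_s\le\bar V$, as one sees by approximating the regression of $\zeta_\theta$ on $\xi_\theta$ by bounded continuous functions. We may assume that $\sqrt{\bar J\bar V}$ is integrable. The lower bound in \eqref{bdry} and the monotonicity of $M$ give $M\ge\avg h$. In the upper bound take $\gamma=\sqrt{\bar V(\theta)/\bar J(\theta)}$. The bracket is then at most a constant times $\sqrt{\bar J\bar V}$, and Fatou's lemma gives
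\[
 0\le\limsup_{r\to1}\frac{M(r)-\avg h}{\lambda}\le\big\langle\sqrt{\bar J\bar V}\,\big\rangle-1 .
\]
This is the inequality of the Lemma.

In case of equality, $M-\avg h$ is nonnegative, concave in $\ln r$, and $o(1-r)$, so it vanishes identically. Choose $\gamma$ with $u_\gamma(0)=u(0)$. The circle means of $u_\gamma$ are then at least $M(r)=u_\gamma(0)$. So for almost every $\rho$ the superharmonic function $u^\rho_\gamma$ has mean $u^\rho_\gamma(0)$ on $|z|=\frac12$, and \eqref{lap} vanishes. Thus $\rho$ is Gaussian with determinant $\gamma^2$, and the Lemma is proved.

\bigskip

We turn to the necessity of our conditions. We first remove the conditioning variable, by showing that it can be made uninformative. Let $l\ge1$, and let $\bU=\bX\mc\bS$ be an autoregression, where $\bS$ has channels $S^1,\dots,S^{l+m}$. For $N\ge1$ put
\[
 Z^i_t=\delta S^i_t+S^{i+1}_{t-N}\quad(1\le i\le l),\qquad \bY=(S^{l+1},\dots,S^{l+m}).
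\]
For $\delta\ne0$ this is a polynomial filter with a polynomial inverse, so $\bX\mc\bY\mc\bZ$ is again an autoregression driven by $\be$.

Let $\bY'=(S^1,S^{l+2},\dots,S^{l+m})$. We obtain $\bX\mc\bZ\mc\bY'$ from $\bU$ by replacing $S^{l+1}$ with $Z^l$, then $S^l$ with $Z^{l-1}$, and so on. By \eqref{pinsker} each replacement preserves the entropy rate, so for every $\delta$, including zero,
\[
 \bar H(\bU)=H(\bX_0|\bX^-,\bZ^-)+H(\bZ_0|\bX_0,\bX^-,\bZ^-)+H(\bY'_0|\bY'^-,\bX_{\mathbb Z},\bZ_{\mathbb Z}).
\]
The three terms are upper semicontinuous in $\delta$ and their sum is constant, so each is continuous. At $\delta=0$ the first lies between $H(\bX_0|\bX^-,\cP_{-N})$ and $H(\bX_0|\bX^-)$.

Let $\delta\to0$ and then $N\to\infty$. By \eqref{remote}, the transfer entropy from $\bY$ to $\bX$ given $\bZ$ tends to the unconditional transfer entropy from $\bS$ to $\bX$. The G-causalities converge likewise, by the same statement for Gaussian noise. So the relation $2\TE\le\GC$ passes from the format $(n,m,l)$ to the format $(n,m+l,0)$. Under the hypothesis of either theorem we therefore have
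\begin{equation}
 2\TE\le\GC\quad\text{for every autoregression in the format }(n,d-n,0). \label{hyp}
\end{equation}
Until further notice we assume only \eqref{hyp}, with no ergodicity.

\bigskip

We test \eqref{hyp} on models with a single coupling. Choose a subspace $K$ of dimension $n-1$, a plane $\Pi\perp K$, and an orthonormal basis of $\Pi$, labeled by its angle $\theta$. Let $\xi_t,\zeta_t$ be the coordinates of $\be_t^\Pi$ in this basis, and put $\bW_t=\be_t^K$. Let $E$ be the span of $K$ and the first basis vector. For $k\ge1$ and real $\eta$ consider the autoregression
\begin{equation}
 \bX_t=X^1_t\mc\bW_t,\qquad X^1_t=\xi_t+\eta\zeta_{t-k},\qquad \bY_t=\be_t^{E^\perp}. \label{test}
\end{equation}
The process $\bX$ is white, so $\GC=\ln(1+\eta^2)$. At $\eta=0$ we get $\TE=0$. That is, for every $n$-dimensional subspace $E$,
\begin{equation}
 \text{the law of $\be_0^E$ given $\cP_{-1}$ depends only on $(\be^E)^-$.} \label{nocause}
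\end{equation}
For general $\eta$, the chain rule gives, for any $\sigma$-field $\cG\supset\sigma(\bX^-,\bW_0)$,
\begin{equation}
 \TE\ge H(X^1_0|\cG)-H(\xi_0|\bW_0,\cP_{-1}). \label{lower}
\end{equation}

Let $J_t$ be the Fisher information of the law of $\xi_t$ given $(\bW_t,\cP_{t-1})$, and let $V_t=\var(\zeta_t|\xi_t,\bW_t,\cP_{t-1})$. Both are positive. Take $\cG=\sigma((\be^E)^-,\bW_0)\vee\cP_{-k-1}$. By \eqref{nocause}, the variables $\xi_0$ and $\zeta_{-k}$ are independent given $\cG$, and $\xi_0$ has the same law as it has given $(\bW_0,\cP_{-1})$. By \eqref{nocause} at later times, the values $\be^E_t$ with $t>-k$ are independent of $\cP_{-k}$ given those with $t\le-k$. Hence $\var(\zeta_{-k}|\cG)=V_{-k}$. Now \eqref{weak}, \eqref{lower} and Fatou's lemma give
\begin{equation}
 \E[J_0V_{-k}]\le\liminf_{\eta\to0}\,2\TE/\GC\le1\qquad(k\ge1). \label{JV}
\end{equation}

Put $\bar J=\E(J_0|\cI)$ and $\bar V=\E(V_0|\cI)$. Averaging \eqref{JV} over $k$, the ergodic theorem and Fatou's lemma yield $\E[\bar J\bar V]\le1$ for every $\theta$. On the other hand, let $\rho$ be the law of $\be_0^\Pi$ given $(\bW_0,\cP_{-1})$. Conditionally on $\cI$ it satisfies the hypotheses of the Lemma, so $\langle\sqrt{\bar J\bar V}\rangle\ge1$ almost surely. Together these give $\E\big\langle(\sqrt{\bar J\bar V}-1)^2\big\rangle\le0$. Thus
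\begin{equation}
 \bar J\bar V=1\quad\text{almost surely, for almost every }\theta. \label{one}
\end{equation}
By the equality case of the Lemma, $\rho$ is Gaussian, and the determinant of its covariance is invariant. This holds for every pair $(K,\Pi)$.

It follows that the whole law of $\be_0$ given $\cP_{-1}$ is Gaussian. Let $p$ be its density. By the Cram\'er--Wold theorem, applied to countably many planes, $\be_0^{K^\perp}$ is Gaussian given $(\be_0^K,\cP_{-1})$. Every direction lies in some $K^\perp$. So almost surely, for each rational direction, the restriction of $p$ to almost every line in that direction is either zero or the exponential of a quadratic. The coordinate directions show that $\{p>0\}$ is translation invariant up to null sets, so $p>0$. They also show, by interpolation in one variable at a time, that $\ln p$ is a polynomial almost everywhere. Its third derivative vanishes in every rational direction, so it is quadratic.

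We may therefore write the law of $\be_t$ given $\cP_{t-1}$ as $\cN(\bmu_t,\Lambda_t)$, with $\Lambda_t$ positive definite. Let $\Lambda_t^{\Pi|K}$ be the covariance of $\be_t^\Pi$ given $(\be_t^K,\cP_{t-1})$. We have shown that
\begin{equation}
 |\Lambda_0^{\Pi|K}|\text{ is invariant for every pair }(K,\Pi). \label{det}
\end{equation}

\bigskip

Next we find how $\bmu_0$ and $\Lambda_0$ depend on the recent past, using the finite-difference method of Darmois and Skitovich \cite{KLR}. Fix $L\ge1$ and condition on $\cP_{-L-1}$. The block $(\bx_1,\dots,\bx_L)=(\be_{-1},\dots,\be_{-L})$ then has a positive density. So $\bmu_0$ and $\Lambda_0$ become measurable functions of the block, defined Lebesgue almost everywhere.

A rational line $\R\bv$ is the intersection of finitely many $n$-dimensional subspaces, because $n<d$. By \eqref{nocause}, therefore, $\bv\cdot\bmu_0$ and $\bv\Lambda_0\bv^\intercal$ are functions $f_{\bv}$ and $s_{\bv}$ of $(\bv\cdot\bx_j)_{j\le L}$ alone. For linearly independent rational $\bv,\bw$, and almost all $a,a'\in\R^L$,
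\begin{align*}
 f_{\bv+\bw}(a+a')&=f_{\bv}(a)+f_{\bw}(a'),\\
 s_{\bv+\bw}(a+a')+s_{\bv-\bw}(a-a')&=2s_{\bv}(a)+2s_{\bw}(a').
\end{align*}
Take differences along shifts of $(a,a')$ that leave $a$, $a+a'$ or $a-a'$ fixed, and so eliminate all terms but $f_{\bw}$ or $s_{\bw}$. All second differences of $f_{\bw}$, and all third differences of $s_{\bw}$, then vanish almost everywhere. Being measurable, $f_{\bw}$ is affine and $s_{\bw}$ is a polynomial. The first equation shows that the linear part of $f_{\bw}$ does not depend on $\bw$.

In fact $\Lambda_0$ does not depend on the block at all. At a point where it is positive definite, let $D(\bw)$ be its derivative when one $\bx_j$ moves in direction $\bw$. For rational $\bv$ we have $\bv D(\bw)\bv^\intercal=c(\bv)\,\bv\cdot\bw$, where $c(\bv)$ is a partial derivative of $s_{\bv}$. The left side is a quadratic form in $\bv$ for each $\bw$, so $c(\bv)=\bv\cdot\bb$ for some vector $\bb$. Thus $D(\bb)=\bb^\intercal\bb$.

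If $\bb\ne0$, choose $(K,\Pi)$ with $\bb\in\Pi$. The derivative of $\ln|\Lambda_0^{\Pi|K}|$ in direction $\bb$ is then $\bb(\Lambda_0^{\Pi|K})^{-1}\bb^\intercal>0$. But by \eqref{det} this determinant does not depend on the block, first for a countable dense set of pairs and then, by continuity, for all pairs. So $\bb=0$, and $D$ vanishes.

Since $L$ was arbitrary, $\Lambda_t$ is $\cR$-measurable, and for every $L$
\begin{equation}
 \bmu_t=\sum_{j=1}^L\alpha_{t,j}\be_{t-j}+\bb_{t,L},\qquad \bb_{t,L}\text{ measurable with respect to }\cP_{t-L-1}. \label{mean}
\end{equation}
The scalars $\alpha_{t,j}$ do not depend on $L$, by uniqueness of the coefficients, so they too are $\cR$-measurable. Put $\bnu_t=\be_t-\bmu_t$. Given $\cP_s$, the $\bnu_t$ with $t>s$ are independent with laws $\cN(0,\Lambda_t)$. Given $\cR$, the same is true of the whole sequence.

We can now finish the proof of Theorem~1. Return to the original format. Let $\bX,\bZ,\bY'$ be the blocks of $\be$ in any orthonormal basis, and put
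\[
 \bY_t=\delta\bY'_t+\sum_{j=1}^L\bX_{t-j}B_j
\]
with $\delta\neq0$ and arbitrary matrices $B_j$. This is an autoregression with $\GC^{(1)}=0$. So $\bX_0$ is independent of $\bY_{-1}$ given $(\bX_{-1},\bZ_{-1})$. Let $\delta\to0$ and vary the $B_j$. Characteristic functions show that $\bX_0$ is independent of $\bX^-$ given $(\bX_{-1},\bZ_{-1})$. With \eqref{nocause}, and since the basis is arbitrary, it follows that $\bmu_0$ and $\Lambda_0$ are functions of $\be_{-1}$.

Now $\be_{-1}$ has a positive density given $\cP_{-2}$, while $\Lambda_0$, $\alpha_{0,1}$ and $\bb_{0,1}$ are $\cP_{-2}$-measurable. These three are therefore nonrandom. Since $\be$ is centered and white, $\bmu_0=0$ and $\Lambda_0=I$. This proves Theorem~1.

\bigskip

For Theorem~2 we must still exclude a dependence of $\alpha_{t,j}$ and $\Lambda_t$ on time. We treat the $\alpha_{t,j}$ first, again using only \eqref{hyp}. Fix $K$, $\Pi$ and an angle for which \eqref{one} holds, and let $\nu^\xi_t,\nu^\zeta_t$ be the corresponding coordinates of $\bnu_t$. Suppose inductively that $\alpha_{t,i}$ is invariant for $i<j$.

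In \eqref{lower} take $\cG=\sigma(\bX^-,\bW_0)\vee\cP_{-k-j-1}$. Expand the conditional means of $\xi_0$ and $\zeta_{-k}$ by \eqref{mean}, and substitute $\xi_{-i}=X^1_{-i}-\eta\zeta_{-k-i}$. The terms in $\zeta_{-k-i}$ cancel for $i<j$ and are $\cG$-measurable for $i>j$. Up to a $\cG$-measurable term, then,
\[
 X^1_0=\nu_0^\xi+\eta\Delta_k,\qquad \Delta_k=\nu^\zeta_{-k}+(\alpha_{-k,j}-\alpha_{0,j})\,\nu^\zeta_{-k-j}.
\]
Given $\cP_{-k-j-1}$, the variables at times $-k-j,\dots,0$ are jointly Gaussian, and $\bnu_0$ is independent of the earlier ones. Knowing $\bW_0$ in addition to $\bX^-$ amounts to knowing $\bnu_0^K$. Hence
\[
 2\TE\ge\E\ln\big[1+\eta^2J_0\var(\Delta_k|\bX^-,\cP_{-k-j-1})\big].
\]
The vector $(\bX_{-k-j},\dots,\bX_{-1})$ is conditionally a nondegenerate Gaussian, so the variance on the right is continuous in $\eta$. At $\eta=0$, conditioning on this vector is the same as conditioning on $\bnu^E_{-k-j},\dots,\bnu^E_{-1}$. Fatou's lemma and \eqref{hyp} now sharpen \eqref{JV} to
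\[
 \E[J_0V_{-k}]+\E\big[J_0(\alpha_{-k,j}-\alpha_{0,j})^2V_{-k-j}\big]\le1 .
\]

Average over $k$. By \eqref{one} the first term contributes at least $1$ in the limit. The empirical law of the pairs $(\alpha_{-k,j},V_{-k-j})$ converges almost surely to their conditional law $\omega$ given $\cI$. So, by Fatou's lemma once more,
\[
 \int\min\{1,(a-\alpha_{0,j})^2v\}\,\omega(da,dv)=0\quad\text{almost surely}.
\]
Since $v>0$, the first marginal of $\omega$ is the point mass at $\alpha_{0,j}$. Thus $\alpha_{0,j}$ is invariant, and by induction we may write $\alpha_{t,j}=\alpha_j$ for all $j$.

\bigskip

We now show that $\Lambda_t=\gamma I$ with $\gamma$ invariant. If $\cR$ is trivial then $\Lambda_0$ is certainly invariant. If $d\ge3$, invariance follows from \eqref{det}, as we now check. A positive definite form on a space of dimension at least three is determined by the determinants of its restrictions to planes, since these give its adjugate on each three-dimensional subspace. Also $\Lambda_0^{K^\perp|K}$ is the inverse of the restriction of $\Lambda_0^{-1}$ to $K^\perp$. If $\dim K^\perp\ge3$, the determinants in \eqref{det} thus fix each $\Lambda_0^{K^\perp|K}$, and hence $\Lambda_0$. If $\dim K^\perp=2$, they are the reciprocals of the plane determinants of $\Lambda_0^{-1}$, and again fix $\Lambda_0$.

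Once $\Lambda_0$ is invariant, \eqref{one} reads $\var(\xi_0|\bW_0,\cP_{-1})^2=|\Lambda_0^{\Pi|K}|$ for almost every $\theta$. So each $\Lambda_0^{\Pi|K}$ is scalar. Then $\Lambda_0^{-1}$ is scalar on each $K^\perp$, and $\Lambda_0$ is scalar.

There remains the case of ergodic noise with $d=2$. Here the weak-coupling limit above is not enough, and we need the reverse inequality $2\TE\ge\GC$ to order $\eta^4$. By \eqref{det}, $\Lambda_t=\gamma C_t$ with $\gamma$ constant and $|C_t|=1$. In the basis at angle $\theta$ put
\[
 y_t=1/(C_t)_{11},\qquad \beta_t=(C_t)_{12}\,y_t,\qquad c_t=(C_t)_{22}=y_t+\beta_t^2/y_t .
\]
Then $J_t=y_t/\gamma$ and $V_t=\gamma y_t$. Elementary integration gives $\avg{y_t}=1$ and $\avg{y_t^2}=\frac12\tr C_t$. Since $\beta_t^2+y_t^2=y_t\tr C_t-1$, we have
\begin{equation}
 \avg{\E y_0^2}=\tfrac12\E\tr C_0<\infty,\qquad \avg{\E\beta_0^2}=\avg{\E y_0^2}-1 . \label{moments}
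\end{equation}

Fix an angle at which these second moments are finite and \eqref{one} holds, so that $\E y_0=1$. By \eqref{JV} the autocovariances of $y_t$ at nonzero lags are nonpositive. By ergodicity their Ces\`aro means tend to zero, and hence so do those of their absolute values. The spectral measure of $y_t-1$ therefore has no atoms, and $y_0-1$ is orthogonal to every eigenfunction of the shift.

In the model \eqref{test} put $\tilde X_t=\nu^\xi_t+\eta\nu^\zeta_{t-k}$. By \eqref{mean} with constant coefficients, $X_t-\tilde X_t$ is measurable with respect to $\sigma(X_s:s<t)\vee\cP_{-N}$ for every $N$. So \eqref{remote} gives
\[
 H(X_0|X^-)\le H(\tilde X_0|\tilde X_{-k},\tilde X_{-2k},\cR).
\]
For the rest of this argument, let the subscript $i=0,1,2,3$ refer to time $-ik$. Two steps of Gaussian conditioning turn the last inequality into
\begin{equation}
 \ln(1+\eta^2)=2\TE\le\E\ln(1+\eta^2y_0q_1), \label{upper}
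\end{equation}
where
\[
 q_3=c_3,\qquad q_i=y_i+\frac{\eta^2\beta_i^2q_{i+1}}{1+\eta^2y_iq_{i+1}}\le c_i\quad(i=2,1).
\]
Here $\gamma q_i$ is the variance of $\nu^\zeta$ at time $-ik$, given $\cR$ and the observations $\tilde X$ at times $-jk$ with $i\le j\le2$.

Choose $k$ uniformly from $\{1,\dots,N\}$, and pass to a subsequential weak limit of the law of $(C_0,C_1,C_2,C_3)$ as $N\to\infty$. The marginals are fixed, so the integrand of \eqref{upper} is uniformly integrable, and \eqref{upper} holds in the limit for every $\eta$. By the ergodic theorem, $C_1$ is independent of $C_0$ in the limit, and also of $C_2$.

Moreover $\E(y_0|C_1,C_2)=1$ in the limit. This follows from a theorem of Furstenberg \cite{Furstenberg}: for an ergodic shift $S$ and bounded $f,g$, the averages $N^{-1}\sum_{k\le N}(f\circ S^k)(g\circ S^{2k})$ converge in $L^2$ to an element of the closed span of the eigenfunctions. We have just seen that $y_0-1$ is orthogonal to that span.

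The integrand of \eqref{upper} is at most $\ln(1+\eta^2y_0y_1)+\eta^4y_0\beta_1^2q_2$. As $\eta\to0$ we have $q_2\to y_2$, while $q_2\le c_2$ and $\E[y_0\beta_1^2c_2]=\E\beta_0^2\,\E c_0<\infty$. Dominated convergence therefore gives
\[
 \ln(1+\eta^2)\le\eta^2-\tfrac12\eta^4(\E y_0^2)^2+\eta^4\,\E\beta_0^2+o(\eta^4).
\]
Hence $(\E y_0^2)^2\le1+2\E\beta_0^2$ for almost every $\theta$. Averaging over $\theta$ and using \eqref{moments}, we get $\avg{(\E y_0^2-1)^2}\le0$. So $\E\tr C_0=2$, which with $|C_0|=1$ forces $C_0=I$.

In every case, then, the $\bnu_t$ are independent $\cN(0,\gamma I)$ vectors given $\cR$. Define $\psi_j$ by the formal series $\sum_{j\ge0}\psi_jz^j=(1-\sum_{j\ge1}\alpha_jz^j)^{-1}$. Iterating \eqref{mean} gives
\[
 \be_t-\E(\be_t|\cP_{t-L-1})=\sum_{j=0}^L\psi_j\bnu_{t-j}.
\]
By backward martingale convergence the left side tends to $\be_t-\E(\be_t|\cR)$ in $L^2$. This is condition (b), with $\phi(\vartheta)=\gamma\,|\sum_j\psi_je^{ij\vartheta}|^2$, and the proof of Theorem~2 is complete. Thus \emph{the equivalence holds in every autoregression exactly when the noise channels, given the remote past, are independent Gaussian processes with a common spectrum}.

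\bigskip

The proof also shows where a discrepancy can be found. For i.i.d.\ bivariate noise, \eqref{nocause} holds automatically and $\E[J_0V_{-1}]=\bar J\bar V$. The first inequality in \eqref{JV} and the Lemma then give, for the first-order models \eqref{test},
\[
 \avg{\liminf_{\eta\to0}\sqrt{2\TE/\GC}}\ge1,
\]
with strict inequality unless the noise is Gaussian. So every non-Gaussian law of such innovations has a set of orientations, of positive measure, in which G-causality strictly underestimates twice the transfer entropy at weak coupling. This happens although the dynamics are exactly linear and the regression model is correctly specified.

Some questions are left open. We have not proved that (a) implies (b) for non-ergodic noise with exactly two channels. Nor do we know whether the inequality $2\TE\le\GC$ suffices for two channels with a nontrivial remote past. Neither restriction affects Theorem~1. Finally, our results concern population values and exact equality. It would be useful to have a quantitative version, bounding the distance of the noise from the class (b) when the two measures are merely close.

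\end{document}
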